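\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\sgn}{\operatorname{sgn}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks

\begin{document}

\title[Potentials of arbitrary L\'evy operators]
{Pointwise estimates of potentials and capacitary criteria for arbitrary L\'evy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the potentials $u=(-L)^{-s}f$, $s>0$, of an arbitrary L\'evy operator $L$ on $\R^n$. Their kernels need not be symmetric, quasi-metric or absolutely continuous, and they may violate the weak maximum principle. We prove a pointwise estimate which takes the place of that principle: $u(x)$ is bounded by the potential of a maximal function of $f$, restricted to the set where $u(x)/2<u\le 2u(x)$. The constant depends neither on $L$ nor on $n$.

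This gives the capacitary strong type inequality, and a characterization of the trace inequality $(-L)^{-s}\colon L^p\to L^q(\sigma)$, for all L\'evy operators and all $s>0$, $1<p<\infty$, $0<q<\infty$. We also extend the Maz'ya--Adams truncation theorem to the Green potentials of all L\'evy operators. As applications, we obtain existence criteria for $(-L)^su\ge u^q\sigma$, $0<q\le1$, and for $-Lu+|u|^{q-1}u=\mu$, $q>1$, and we describe the removable sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the potentials
\begin{equation}\label{pot}
G^sf(x)=(-L)^{-s}f(x)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}P_tf(x)\,dt,\qquad x\in\R^n,\quad s>0,
\end{equation}
and with nonlinear problems of the type
\[
(-L)^su\ge u^q\sigma,\qquad\qquad -Lu+|u|^{q-1}u=\mu,
\]
where $\sigma$ and $\mu$ are measures. Here $P_t=e^{tL}$, and $L$ is a \emph{L\'evy operator}:
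\begin{equation}\label{levy}
\begin{split}
Lv(x)={}&\operatorname{div}(A\nabla v)(x)+b\cdot\nabla v(x)-c\,v(x)\\
&+\int\big[v(x+y)-v(x)-y\cdot\nabla v(x)1_{\{|y|<1\}}\big]\,\nu(dy),
\end{split}
\end{equation}
where $A\ge0$ is a constant symmetric matrix, $b\in\R^n$, $c\ge0$, and $\nu$ is a non-negative measure with $\int\min(1,|y|^2)\,d\nu<\infty$. We assume no symmetry, ellipticity or scaling, and $P_t$ need not have a density. For Borel $f\ge0$, formula \eqref{pot} defines $G^sf(x)\in[0,\infty]$ at every point. We write $G=G^1$. The choices $L=\Delta$ and $L=\Delta-1$ give the Riesz and Bessel potentials of order $2s$.

Grigor'yan and Verbitsky \cite{GV} obtained sharp pointwise bounds for solutions of nonlinear integral inequalities from one property of the kernel. This is the \emph{weak maximum principle}: a potential which is at most $1$ on the support of its measure is at most $\mathfrak b$ everywhere. A basic case of their key lemma is
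\begin{equation}\label{gv}
(Gf)^\theta\le\theta\,\mathfrak b^{\theta-1}\,G\big[(Gf)^{\theta-1}f\big],\qquad\theta\ge1,
\end{equation}
and for $0<\theta\le1$ the inequality is reversed \cite[Remark 2.6]{GV}. The accompanying criteria in terms of $L^p$-capacities are known for radially decreasing kernels and for quasi-metric kernels (see \cite{AH}, \cite{KV}). Green kernels of L\'evy operators in general belong to neither class, even in the stable case (see \cite{DK}).

The maximum principle cannot close this gap. For $s>1$ it may fail (Example \ref{ex-wmp}). Moreover, for general kernels it does not imply the capacitary inequalities, even if $\mathfrak b=1$ (Example \ref{ex-chain}). Our main result is a substitute which holds for every $L$ and every $s$. Set
\[
Mf=\sup_{t>0}\frac1t\int_0^tP_\tau f\,d\tau,\qquad M_rf=\big(M(f^r)\big)^{1/r}.
\]

\begin{theorem}\label{thm-loc}
Let $s>0$ and $r>1$. Let $f\ge0$ be lower semicontinuous, and let $u=G^sf$. Then, at every point $x$ where $u(x)<\infty$,
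\begin{equation}\label{loc}
u(x)\le C\,G^s\Big[1_{\{u(x)/2<u\le2u(x)\}}\,M_rf\Big](x),
\end{equation}
where $C$ depends only on $s$ and $r$.
\end{theorem}

We call \eqref{loc} the \emph{localization principle}. One cannot replace $M_rf$ by $f$, since the indicated set may miss the support of $f$. It follows from \eqref{loc} that, wherever $0<G^sf<\infty$,
\[
(G^sf)^\theta\le C\,2^{|\theta-1|}\,G^s\big[(G^sf)^{\theta-1}M_rf\big],\qquad\theta\in\R .
\]
Thus, at the price of a maximal function, \eqref{gv} holds without the weak maximum principle, and it keeps its direction for $\theta<1$.

For $1<p<\infty$ and $E\subset\R^n$, define
\[
\Cp_{s,p}(E)=\inf\big\{\|f\|_p^p\colon\ f\ge0\text{ is Borel},\ G^sf\ge1\text{ on }E\big\},
\]
where $\|\cdot\|_p$ refers to Lebesgue measure. For the associated function spaces see \cite{FJS}. The principal consequence of Theorem \ref{thm-loc} is the capacitary strong type inequality.

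\begin{theorem}\label{thm-csi}
Let $s>0$ and $1<p<\infty$. For every L\'evy operator and every Borel $f\ge0$,
\begin{equation}\label{csi}
\int_0^\infty\Cp_{s,p}\big(\{G^sf>\lambda\}\big)\,d\lambda^p\le C\,\|f\|_p^p,
\end{equation}
where $C$ depends only on $s$ and $p$.
\end{theorem}

For Riesz and Bessel potentials, \eqref{csi} is due to Maz'ya (see \cite{M}), Adams \cite{A} and Dahlberg \cite{D}. Hansson \cite{Ha} derived it from a weak maximum principle for nonlinear potentials, which covers all radially decreasing kernels with a constant depending on $n$ (see \cite[Sec.~7.1]{AH}). For general semigroups it is known when normal contractions operate on the space of potentials: see \cite{FU} for Dirichlet forms, that is, $s=\frac12$, $p=2$ and symmetric $L$, and \cite{B} for other contractive spaces. That hypothesis fails already for $L=\Delta$, $s=1$. To our knowledge, \eqref{csi} is new for general symmetric L\'evy operators even when $s=1$, $p=2$.

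Theorem \ref{thm-csi} settles the trace problem for all exponents. Given a Radon measure $\sigma\ge0$, let $\mathcal C\le\infty$ be the least constant in
\begin{equation}\label{trace}
\|G^sf\|_{L^q(\sigma)}\le\mathcal C\,\|f\|_p,\qquad f\ge0 .
\end{equation}
We write $\sigma_E$ for the restriction of $\sigma$ to $E$, $p'=p/(p-1)$, and
\begin{equation}\label{kappa}
\varkappa(t)=\inf\{\Cp_{s,p}(E)\colon\ E\text{ is Borel},\ \sigma(E)\ge t\},\qquad\inf\emptyset=\infty .
\end{equation}

\begin{theorem}\label{thm-trace}
Let $s>0$, $1<p<\infty$ and $0<q<\infty$. The following equivalences hold, with constants depending only on $s,p,q$.

$(i)$ If $q\ge p$, then
\[
\mathcal C\approx\sup_E\frac{\sigma(E)^{1/q}}{\Cp_{s,p}(E)^{1/p}}\approx\sup_E\frac{\|(G^s)^*\sigma_E\|_{p'}}{\sigma(E)^{1/q'}},
\]
where $E$ runs over the compact sets with $\sigma(E)>0$.

$(ii)$ If $q<p$, then
\[
\mathcal C\approx\Big[\int_0^\infty\Big(\frac t{\varkappa(t)}\Big)^{\frac q{p-q}}dt\Big]^{\frac1q-\frac1p}.
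\]
\end{theorem}

For Riesz and Bessel potentials, these are the classical criteria of \cite[Ch.~7]{AH} and of Maz'ya and Netrusov \cite{MN}. As an example, let $c>0$, and let $\psi$ be the symbol of $-L$. By Plancherel's theorem, \eqref{trace} holds with $p=q=2$ if and only if
\[
\int_{\R^n}|\widehat{\sigma_E}(\xi)|^2\,|\psi(\xi)|^{-2s}\,d\xi\le C\sigma(E)\quad\text{for all compact }E .
\]
Existence criteria for $(-L)^su\ge u^q\sigma$, $0<q\le1$, are deduced in Corollary \ref{cor-sub}.

In the case $s=1$ we prove a second pointwise estimate, which allows one to truncate potentials.

\begin{theorem}\label{thm-trunc}
Let $c>0$ and $r>1$. Let $\Phi\in C^2[0,\infty)$ satisfy $\Phi(0)=0$ and
\begin{equation}\label{Phi}
|\Phi'(z)|\le1,\qquad z\,|\Phi''(z)|\le1\qquad(z\ge0).
\end{equation}
Then, for all non-negative $f\in C^2_c(\R^n)$,
\[
|L\,\Phi(Gf)|\le C\,M_rf\quad\text{in }\R^n,
\]
where $C$ depends only on $r$. In particular, $\|L\Phi(Gf)\|_p\le C(p)\|f\|_p$ for $1<p<\infty$.
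\end{theorem}

For Bessel potentials this is the theorem of Maz'ya and Adams \cite[Sec.~3.3]{AH}, whose proof uses Hedberg's method \cite{He}. Versions for diffusion operators were proved by Hinz and Kang \cite{HK} on Wiener space, and by Hinz, Masamune and Suzuki \cite{HMS} under a pointwise gradient bound for the semigroup. As in \cite{HMS}, we use a maximal function of the semigroup. A pointwise gradient bound is not available here, and we use an entropy inequality instead.

Now let $q>1$. Denote by $\cp$ the capacity $\Cp_{1,q'}$ of the L\'evy operator $L^*-1$, where $L^*$ is the formal adjoint of $L$.

\begin{theorem}\label{thm-abs}
Let $L\ne0$ be a L\'evy operator, and let $1<q<\infty$.

$(i)$ A compact set $K$ satisfies $\cp(K)=0$ if and only if it is removable in the following sense. Whenever $U\supset K$ is open, $u\in L^q(\R^n)$, $F\in L^1_{\rm loc}(U)$, and $Lu=F$ in $U\setminus K$ as distributions, then $Lu=F$ in $U$.

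$(ii)$ Let $\Omega$ be an open set, bounded if $c=0$, and let $\mu$ be a finite signed measure on $\Omega$. The problem
\begin{equation}\label{abs}
-Lu+|u|^{q-1}u=\mu\ \text{ in }\Omega,\qquad u=0\ \text{ in }\Omega^c,
\end{equation}
has a solution if and only if $\mu(E)=0$ for every Borel $E\subset\Omega$ with $\cp(E)=0$. The solution is unique.
\end{theorem}

A solution of \eqref{abs} is a function $u\in L^1(\Omega)\cap L^q(\Omega)$ such that $u+G_\Omega(|u|^{q-1}u)=G_\Omega\mu$, where $G_\Omega$ is the Green operator of $\Omega$ (see Sec.~\ref{sec-abs}). For the Laplacian, part $(i)$ goes back to Maz'ya and to Adams and Polking (see \cite[Secs.~2.7, 3.3]{AH}), and part $(ii)$ is the theorem of Baras and Pierre \cite{BP}. Part $(ii)$ was studied for the fractional Laplacian by Chen and V\'eron \cite{CV}. Klimsiak \cite{K} gave a capacitary description of the admissible measures for self-adjoint Dirichlet operators which have a Green function. Here we need neither symmetry nor a Green function.

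Theorems \ref{thm-trunc} and \ref{thm-abs} apply to $-(-L)^s$ for $s\le1$, since this is again a L\'evy operator. Unlike Theorems \ref{thm-loc}--\ref{thm-trace}, they are not proved here for $s>1$.

\section{Entropy estimates and the maximal function}\label{sec-ent}

It is convenient to regard the term $-cv$ in \eqref{levy} as a jump to infinity. Let $\dot\R^n=\R^n\cup\{\infty\}$, with $x+\infty=\infty$, and put $\nu(\{\infty\})=c$. Let $(X_t,\PP_x)$ be the right-continuous process generated by $L$, which is sent to $\infty$ when it is killed. Then $P_tv(x)=\E_xv(X_t)$, and $P_t$ is a probability kernel on $\dot\R^n$. Functions given on $\R^n$ are extended by $0$ at $\infty$, whereas additive constants are understood as constants on $\dot\R^n$.

Let $\mathcal A$ be the space of functions $v=v_0+\mathrm{const}$ on $\dot\R^n$, where $v_0\in C^2(\R^n)$ vanishes at infinity together with its first and second derivatives. We give $\mathcal A$ the $C^2$ norm, and put $Lv=Lv_0$. The semigroup $P_t$ is strongly continuous on $\mathcal A$, and $\partial_tP_tv=LP_tv=P_tLv$ in the uniform norm (see \cite[Theorem 31.5]{S}). For $v\in\mathcal A$ and $\Phi$ of class $C^2$, formula \eqref{levy} gives
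\begin{equation}\label{chain}
L\Phi(v)-\Phi'(v)Lv=\Phi''(v)\,A\nabla v\cdot\nabla v+\int_{\dot\R^n}B_\Phi\big(v(x),v(x+y)\big)\,\nu(dy),
\end{equation}
where $B_\Phi(a,z)=\Phi(z)-\Phi(a)-\Phi'(a)(z-a)$.

For $0\le v\in\mathcal A$, define the density of Fisher information by
\[
I(v)(x)=\frac{A\nabla v(x)\cdot\nabla v(x)}{2v(x)}+\int_{\dot\R^n}\Big(\sqrt{v(x+y)}-\sqrt{v(x)}\Big)^2\nu(dy),
\]
and $I(v)(\infty)=0$. At the zeros of $v$ the gradient vanishes, and the first term is taken to be $0$. Clearly $I(av)=aI(v)$ for constants $a\ge0$. By the Cauchy--Schwarz inequality, for non-negative functions $v_\alpha$ and a non-negative measure $m$,
\begin{equation}\label{subadd}
I\Big(\int v_\alpha\,m(d\alpha)\Big)\le\int I(v_\alpha)\,m(d\alpha),
\end{equation}
provided the first integral converges in $\mathcal A$. Since $P_tv$ is an average of translates of $v$, and $I$ commutes with translations, it follows that
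\begin{equation}\label{comm}
I(P_tv)\le P_tI(v).
\end{equation}
This is the essential use of translation invariance.

\begin{lemma}\label{lem-chain}
If $\Phi\in C^2[0,\infty)$ satisfies \eqref{Phi}, and $0\le v\in\mathcal A$, then
\[
|L\Phi(v)-\Phi'(v)Lv|\le18\,I(v).
\]
\end{lemma}

\begin{proof}
The first term on the right of \eqref{chain} is bounded by twice the first term of $I(v)$. If $a>0$ and $a/4\le z\le4a$, then Taylor's formula gives
\[
|B_\Phi(a,z)|\le\frac2a(z-a)^2\le18(\sqrt z-\sqrt a)^2 .
\]
In the other cases $\sqrt z+\sqrt a\le3|\sqrt z-\sqrt a|$, and so $|B_\Phi(a,z)|\le2|z-a|\le6(\sqrt z-\sqrt a)^2$.
\end{proof}

The next lemma rests on a reverse logarithmic Sobolev inequality. The interpolation used to prove it is standard for diffusions \cite[Sec.~5.5]{BGL}. The use of convexity to handle jumps in such inequalities goes back to \cite{W} and \cite{C}.

\begin{lemma}\label{lem-ent}
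Let $0\le f\in C_c^2(\R^n)$ and $1<r\le2$. For all $t,\gamma,\Lambda>0$,
\begin{align}
t\,I(P_tf)&\le r'\Big[P_tf\,\log\Lambda+\Lambda^{-1}(P_tf^r)^{1/r}\Big],\label{ent1}\\
t\,I(P_tf+\gamma)&\le\frac{\gamma^{1-r}}{r-1}\,P_tf^r.\label{ent2}
\end{align}
Here $P_tf^r$ means $P_t(f^r)$.
\end{lemma}

\begin{proof}
Let $H(z)=z\log z$ and $F=f+\gamma$. Since $\log(z/a)\ge2(1-\sqrt{a/z})$, we have
\[
B_H(a,z)=z\log(z/a)-z+a\ge(\sqrt z-\sqrt a)^2 .
\]
Set $v=P_{t-\tau}F$ for $0\le\tau\le t$. By \eqref{chain} and \eqref{comm},
\[
\frac d{d\tau}P_\tau H(v)=P_\tau\big[LH(v)-H'(v)Lv\big]\ge P_\tau I(v)\ge I(P_tF).
\]
Integrating in $\tau$, we obtain
\begin{equation}\label{rlsi}
t\,I(P_tF)\le\mathcal E:=P_tH(F)-H(P_tF).
\end{equation}

Fix $x$. Put $a=P_tF(x)$ and $a_r=(P_tF^r(x))^{1/r}$. Jensen's inequality for the probability measure $a^{-1}F(y)P_t(x,dy)$ gives
\[
\mathcal E(x)=\frac1{r-1}P_t\big[F\log\big((F/a)^{r-1}\big)\big](x)\le r'a\log\frac{a_r}a\le r'\Big[a\log\Lambda+\frac{a_r}\Lambda\Big].
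\]
Letting $\gamma\to0$ and using Fatou's lemma, we obtain \eqref{ent1}.

Next, $\mathcal E=P_tB_H(\gamma,F)-B_H(\gamma,P_tF)\le P_tB_H(\gamma,F)$. The inequalities $\log(1+z)\le z$ and $\log(1+z)\le z^{r-1}/(r-1)$ show that
\[
B_H(\gamma,f+\gamma)\le f\log(1+f/\gamma)\le\frac{\gamma^{1-r}}{r-1}f^r .
\]
Together with \eqref{rlsi}, this proves \eqref{ent2}.
\end{proof}

We will use two properties of the maximal function. A non-increasing function $\varphi\ge0$ on $(0,\infty)$ is a mixture of indicators of intervals $(0,t)$. Hence
\begin{equation}\label{weight}
\int_0^\infty\varphi\,P_tf\,dt\le Mf\int_0^\infty\varphi\,dt,\qquad
\int_0^\infty\varphi\,(P_tf^r)^{1/r}dt\le M_rf\int_0^\infty\varphi\,dt .
\end{equation}
Further, $P_t$ is a positive contraction on $L^1$ and on $L^\infty$. The Hopf--Dunford--Schwartz maximal theorem \cite[Theorem VIII.7.7]{DS} therefore gives
\begin{equation}\label{hds}
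\|M_rf\|_p\le C(p,r)\,\|f\|_p,\qquad1\le r<p<\infty .
\end{equation}
Since $M_rf$ is non-decreasing in $r$, we may assume from now on that $1<r\le2$ in all pointwise estimates.

\section{The localization principle}\label{sec-loc}

We fix a smooth non-decreasing function $\Phi_0$ which equals $0$ on $[0,\frac56]$ and $1$ on $[1,\infty)$. Put $k(t)=t^{s-1}/\Gamma(s)$. Theorem \ref{thm-loc} will follow from a stronger estimate, in which the process may be stopped.

\begin{lemma}\label{lem-key}
Let $s\ge1$, $r>1$ and $0<\delta<1$. Let $f\ge0$ be lower semicontinuous, $u=G^sf$, and let $\lambda_0$ be a finite number with $0<\lambda_0\le u(x)\le\infty$. If $\rho$ is a stopping time with $\PP_x(\rho=\infty)\ge\delta$, then
\begin{equation}\label{key}
u(x)\le C\,\E_x\int_0^\rho k(\tau)\,\big(1_{\{u>\lambda_0/2\}}M_rf\big)(X_\tau)\,d\tau,
\end{equation}
where $C$ depends only on $s,r,\delta$.
\end{lemma}

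\begin{proof}
Assume first that $f\in C_c^2$. Let $T<\infty$ be such that
\[
\lambda:=\int_0^Tk(t)P_tf(x)\,dt>0 .
\]
We will show that
\begin{equation}\label{key2}
\lambda\le C\,\E_x\int_0^\rho k(\tau)\,\big(1_{\{u>2\lambda/3\}}M_rf\big)(X_\tau)\,d\tau .
\end{equation}

Let $0<\varepsilon\le\frac12$ satisfy $(1-\varepsilon)^{1-s}\le\frac54$; it will be restricted further below. Let $\chi$ be a smooth non-increasing function which equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$, with $|\chi'|\le4$. For $\tau\ge0$ set
\[
w_\tau=\int_0^Tk(t)\,\chi\Big(\frac\tau{\varepsilon t}\Big)\,P_{t-\tau}f\,dt,
\]
where the integrand is $0$ if $\tau\ge\varepsilon t$. The map $\tau\mapsto w_\tau$ is continuous from $[0,\infty)$ to $\mathcal A$. On $(0,\infty)$ it has a bounded continuous derivative in the uniform norm. Since $k(t)\le\frac54k(t-\tau)$ for $\tau\le\varepsilon t$, we have
\begin{equation}\label{w0}
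w_0(x)=\lambda,\qquad0\le w_\tau\le\tfrac54u,\qquad w_\tau=0\ \text{ for }\tau\ge T .
\end{equation}

We need two estimates of $w_\tau$. First, $(\partial_\tau+L)P_{t-\tau}f=0$, so only the derivative of $\chi$ contributes to $(\partial_\tau+L)w_\tau$. Thus
\begin{equation}\label{w1}
|(\partial_\tau+L)w_\tau|\le\int_{\tau/\varepsilon}^{2\tau/\varepsilon}\frac{4k(t)}{\varepsilon t}P_{t-\tau}f\,dt\le4\Big(\frac2\varepsilon\Big)^sk(\tau)\,M_rf .
\end{equation}

Second, we apply \eqref{subadd}, and then \eqref{ent1} with $\Lambda=(t/\tau)^s$. Since $t-\tau\ge t/2$ and $k(t)\,t^{-1}(\tau/t)^s=k(\tau)\,\tau\,t^{-2}$, we obtain
\[
I(w_\tau)\le h_\tau+2r'k(\tau)\int_\tau^\infty\frac\tau{t^2}\,(P_{t-\tau}f^r)^{1/r}dt,
\]
where
\[
h_\tau=2r's\int_0^T1_{\{\tau<\varepsilon t\}}\,\frac{k(t)}t\,\log\frac t\tau\;P_{t-\tau}f\,dt .
\]
By \eqref{weight} with $\varphi(t)=\tau(t+\tau)^{-2}$, this gives
\begin{equation}\label{w2}
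I(w_\tau)\le h_\tau+2r'k(\tau)\,M_rf .
\end{equation}
The term $h_\tau$ is small on average. Indeed, $\E_xP_{t-\tau}f(X_\tau)=P_tf(x)$, so that
\begin{equation}\label{w3}
\begin{split}
\E_x\int_0^\infty h_\tau(X_\tau)\,d\tau&=2r's\int_0^Tk(t)P_tf(x)\,\frac1t\int_0^{\varepsilon t}\log\frac t\tau\,d\tau\,dt\\
&=2r's\,\varepsilon\log\frac e\varepsilon\cdot\lambda .
\end{split}
\end{equation}

Now consider $\Psi_\tau=\Phi_0(w_\tau/\lambda)$. At a point where $w_\tau\le5\lambda/6$, the functions $\Phi_0,\Phi_0',\Phi_0''$ vanish at $w_\tau/\lambda$, and \eqref{chain} shows that $(\partial_\tau+L)\Psi_\tau\ge0$. At every other point $u>2\lambda/3$ by \eqref{w0}, and we apply Lemma \ref{lem-chain} to a multiple of $\Phi_0$. Hence, with an absolute constant $C_0$,
\begin{equation}\label{w4}
-(\partial_\tau+L)\Psi_\tau\le\frac{C_0}\lambda\,1_{\{u>2\lambda/3\}}\Big(|(\partial_\tau+L)w_\tau|+I(w_\tau)\Big).
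\end{equation}
By \eqref{w0}, $\Psi_0(x)=1$, $0\le\Psi_\tau\le1$ and $\Psi_T=0$. Dynkin's formula gives
\[
\delta\le1-\E_x\Psi_{\rho\wedge T}(X_{\rho\wedge T})=-\E_x\int_0^{\rho\wedge T}(\partial_\tau+L)\Psi_\tau(X_\tau)\,d\tau .
\]
Substituting \eqref{w1}--\eqref{w4}, we arrive at
\[
\delta\le2C_0r's\,\varepsilon\log\frac e\varepsilon+\frac{C(s,r,\varepsilon)}\lambda\,\E_x\int_0^\rho k(\tau)\big(1_{\{u>2\lambda/3\}}M_rf\big)(X_\tau)\,d\tau .
\]
Choose $\varepsilon=\varepsilon(s,r,\delta)$ so that the first term is at most $\delta/2$. This proves \eqref{key2}.

A general lower semicontinuous $f\ge0$ is the pointwise limit of an increasing sequence of non-negative $f_j\in C_c^2$. Apply \eqref{key2} to $f_j$ with $T=j$. The corresponding numbers $\lambda_j$ increase to $u(x)$, so $2\lambda_j/3>\lambda_0/2$ for large $j$. Since $G^sf_j\le u$ and $M_rf_j\le M_rf$, we obtain \eqref{key}.
\end{proof}

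\begin{proof}[Proof of Theorem \ref{thm-loc}]
We may assume that $u(x)>0$. Suppose first that $s\ge1$. Then $k$ is non-decreasing, so $P_tu\le u$, and $u(X_t)$ is a supermartingale under $\PP_x$. Since $u$ is lower semicontinuous, the set $\{u>2u(x)\}$ is open. Let $\rho$ be the first time that $X$ enters it. By right continuity of the paths and the maximal inequality for supermartingales,
\[
\PP_x(\rho<\infty)=\PP_x\Big(\sup_{t\in\mathbb Q_+}u(X_t)>2u(x)\Big)\le\frac12 .
\]
We have $u(X_\tau)\le2u(x)$ for $\tau<\rho$. Hence \eqref{key}, with $\delta=\frac12$ and $\lambda_0=u(x)$, yields \eqref{loc}.

Suppose now that $s<1$. By subordination, $\widetilde L=-(-L)^s$ is a L\'evy operator, and its Green operator is $G^s$. By the case already proved, it suffices to show that its maximal operator satisfies $\widetilde M\le eM$. Kato's formula (see \cite[Sec.~IX.11]{Y}) states that, for $\alpha>0$,
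\[
\frac\alpha{\alpha+z^s}=\int_0^\infty\frac a{a+z}\,\pi_\alpha(da),\qquad z\ge0,
\]
with a probability measure $\pi_\alpha$. Therefore $\alpha(\alpha-\widetilde L)^{-1}=\int_0^\infty\varphi(t)P_t\,dt$, where $\varphi(t)=\int ae^{-at}\pi_\alpha(da)$ is a decreasing probability density. By \eqref{weight},
\[
\alpha\int_0^{1/\alpha}e^{\tau\widetilde L}f\,d\tau\le e\,\alpha(\alpha-\widetilde L)^{-1}f\le e\,Mf .\qedhere
\]
\end{proof}

\begin{example}\label{ex-wmp}
Let $L=\frac d{dx}-1$ on $\R$, and $f=1_{(0,\varepsilon)}$ with $\varepsilon<1$. Then $G^2f\le\varepsilon^2/2$ on the support of $f$, while $G^2f(-1)\ge e^{-2}\varepsilon$. So $G^2$ does not satisfy the weak maximum principle.

For $L=\Delta$ and $n\ge5$ the principle holds for $G^2$, but not uniformly in $n$. Indeed, the mean of $|x-y|^{4-n}$ over $|y|=1$ equals $1-\frac{n-4}n|x|^2$ for $|x|\le1$, and hence $\mathfrak b\ge n/4$.
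\end{example}

\section{Capacities, trace inequalities and sublinear problems}\label{sec-cap}

In this section $\Cp=\Cp_{s,p}$. This set function is monotone. It is countably subadditive, as one sees by taking the supremum of a sequence of admissible functions. If $f\in L^p$, then $\Cp(\{G^sf=\infty\})=0$, since $\varepsilon f$ is admissible for every $\varepsilon>0$. Finally, by the Vitali--Carath\'eodory theorem, every non-negative Borel $f\in L^p$ has a lower semicontinuous majorant whose norm is arbitrarily close to $\|f\|_p$.

\begin{proof}[Proof of Theorem \ref{thm-csi}]
We may assume that $f\in L^p$ is lower semicontinuous. Let $r=(1+p)/2$, $u=G^sf$, and $E_j=\{2^j<u\le2^{j+1}\}$ for $j\in\mathbb Z$. By Theorem \ref{thm-loc}, the function
\[
C\,2^{-j}\,1_{E_{j-1}\cup E_j\cup E_{j+1}}\,M_rf
\]
is admissible for $E_j$. By subadditivity and \eqref{hds},
\[
\int_0^\infty\Cp(\{u>\lambda\})\,d\lambda^p\le\sum_j2^{(j+1)p}\Cp(E_j)\le3(2C)^p\|M_rf\|_p^p\le C'\|f\|_p^p .\qedhere
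\]
\end{proof}

The passage from \eqref{csi} to trace inequalities follows Maz'ya's method (see \cite{M}, \cite{MN}).

\begin{proof}[Proof of Theorem \ref{thm-trace}]
For $0\le f\in L^p$ put $u=G^sf$ and $U_j=\{u>2^j\}$. By \eqref{csi},
\begin{equation}\label{dyadic}
\sum_j2^{jp}\Cp(U_j)\le C\|f\|_p^p .
\end{equation}

$(i)$ Denote the two suprema by $\mathcal C_1$ and $\mathcal C_2$. By duality, $\|(G^s)^*\sigma_E\|_{p'}$ is the supremum of $\int_EG^sf\,d\sigma$ over $f\ge0$ with $\|f\|_p\le1$. H\"older's inequality gives $\mathcal C_2\le\mathcal C$. If $f$ is admissible for $E$, then $\sigma(E)\le\|f\|_p\,\|(G^s)^*\sigma_E\|_{p'}$, whence $\mathcal C_1\le\mathcal C_2$.

Suppose that $\mathcal C_1<\infty$. By inner regularity, $\sigma(E)\le\mathcal C_1^q\Cp(E)^{q/p}$ for all Borel $E$. Since $q\ge p$, \eqref{dyadic} gives
\[
\int u^qd\sigma\le\sum_j2^{(j+1)q}\sigma(U_j)\le2^q\mathcal C_1^q\Big(\sum_j2^{jp}\Cp(U_j)\Big)^{q/p}\le C\,\mathcal C_1^q\|f\|_p^q .
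\]

$(ii)$ Put $\beta=q/(p-q)$ and $J=\int_0^\infty(t/\varkappa(t))^\beta dt$. The function $\varkappa$ is non-decreasing.

Suppose that $J<\infty$. Restricting $\sigma$ to a ball can only increase $\varkappa$, so we may assume that $\sigma$ is finite. We have $\varkappa(t)>0$ for all $t>0$, and hence $u<\infty$ $\sigma$-a.e. Let $m_j=\sigma(U_j)$ and $d_j=m_j-m_{j+1}$. Summing over the indices with $d_j>0$ and using H\"older's inequality, we obtain
\[
\int u^qd\sigma\le2^q\sum2^{jq}d_j\le2^q\Big(\sum2^{jp}\varkappa(m_j)\Big)^{\frac qp}\Big(\sum\frac{d_j^{1+\beta}}{\varkappa(m_j)^\beta}\Big)^{1-\frac qp}.
\]
Here $\varkappa(m_j)\le\Cp(U_j)$, and
\[
\frac{d_j^{1+\beta}}{\varkappa(m_j)^\beta}\le(1+\beta)\int_{m_{j+1}}^{m_j}\Big(\frac t{\varkappa(t)}\Big)^\beta dt .
\]
By \eqref{dyadic}, $\mathcal C\le CJ^{1/q-1/p}$.

Conversely, suppose that $\mathcal C<\infty$. Then $\varkappa_j:=\varkappa(2^j)>0$ for all $j$. Let $j$ run over a finite set of indices with $\varkappa_j<\infty$. Choose $f_j\ge0$ with $\|f_j\|_p^p\le2\varkappa_j$ and $\sigma(\{G^sf_j\ge1\})\ge2^j$. Put
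\[
a_j=(2^j/\varkappa_j)^{1/(p-q)},\qquad f=\max_ja_jf_j,\qquad\Sigma=\sum_j2^j(2^j/\varkappa_j)^\beta .
\]
Then $\|f\|_p^p\le2\sum a_j^p\varkappa_j=2\Sigma$. The decreasing rearrangement of $G^sf$ with respect to $\sigma$ is at least $a_j$ on $(2^{j-1},2^j)$. Thus $\int(G^sf)^qd\sigma\ge\sum2^{j-1}a_j^q=\Sigma/2$, and so $\Sigma^{1/q-1/p}\le C\,\mathcal C$. Since $J\le2^\beta\sup\Sigma$, the proof is complete.
\end{proof}

We turn to the inequality
\begin{equation}\label{sublin}
u\ge G^s(u^q\sigma),\qquad0<u<\infty\qquad\sigma\text{-a.e.},
\end{equation}
which was studied under the weak maximum principle in \cite{GV} and \cite{SV}. Assume that $L=L^*$ and that $G^{s/2}f=\omega*f$ with an even Borel function $\omega\ge0$. Then $G^s$ has the symmetric kernel $(\omega*\omega)(x-y)$, so it can be applied to measures.

\begin{cor}\label{cor-sub}
In this setting, let $s>0$, and define $\varkappa$ by \eqref{kappa} with the capacity $\Cp_{s/2,2}$.

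$(i)$ If $0<q<1$, then \eqref{sublin} has a solution in $L^{1+q}(\sigma)$ if and only if
\[
\int_0^\infty\Big(\frac t{\varkappa(t)}\Big)^{\frac{1+q}{1-q}}dt<\infty .
\]

$(ii)$ If $q=1$, then the condition $\sigma\le\Cp_{s/2,2}$ on compact sets is necessary for \eqref{sublin} to have a solution. The condition $\sigma\le\varepsilon\Cp_{s/2,2}$ is sufficient, where $\varepsilon>0$ depends only on $s$.
\end{cor}

\begin{proof}
We use Schur's test and its standard converse. Let $\mathcal C$ be the norm of $G^{s/2}\colon L^2\to L^{1+q}(\sigma)$. By duality, $\mathcal C^2$ is the norm of $h\mapsto G^s(h\sigma)$ from $L^{(1+q)/q}(\sigma)$ to $L^{1+q}(\sigma)$, and also the norm of the corresponding quadratic form. If $u$ satisfies \eqref{sublin}, then, by symmetry and the Cauchy--Schwarz inequality,
\[
\int h\,G^s(h\sigma)\,d\sigma\le\int h^2u^{-q}\,G^s(u^q\sigma)\,d\sigma\le\int h^2u^{1-q}\,d\sigma,\qquad h\ge0 .
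\]
Hence $\mathcal C\le1$ if $q=1$, and $\mathcal C^2\le\|u\|_{L^{1+q}(\sigma)}^{1-q}$ if $q<1$.

Conversely, take a positive $u_0\in L^{1+q}(\sigma)$ and set $u_{j+1}=G^s(u_j^q\sigma)+u_0$. This sequence increases, and its norms in $L^{1+q}(\sigma)$ satisfy $\|u_{j+1}\|\le\mathcal C^2\|u_j\|^q+\|u_0\|$. They are bounded if $q<1$ and $\mathcal C<\infty$, or if $q=1$ and $\mathcal C<1$. The limit then solves \eqref{sublin}. It remains to apply Theorem \ref{thm-trace}.
\end{proof}

Lemma \ref{lem-key} also shows that a set of capacity zero can be recognized along almost every path, and not only in the mean.

\begin{cor}
Let $s\ge1$ and $1<p<\infty$. Then $\Cp_{s,p}(E)=0$ if and only if there is a non-negative Borel function $V\in L^p$ such that, for every $x\in E$,
\[
\int_0^\infty t^{s-1}V(X_t)\,dt=\infty\qquad\PP_x\text{-a.s.}
\]
\end{cor}

\begin{proof}
If such $V$ exists, then $G^sV=\infty$ on $E$, so $\Cp(E)=0$. Conversely, let $\Cp(E)=0$. Summing admissible functions, we find a lower semicontinuous $f\in L^p$ with $G^sf=\infty$ on $E$. Take $V=M_rf$ with $1<r<p$, and put $Z_t=\int_0^tk(\tau)V(X_\tau)\,d\tau$. For $a>0$ let $\rho=\inf\{t\colon Z_t>a\}$. Then $Z_\rho\le a$, so the right-hand side of \eqref{key} is finite. For $x\in E$ this forces $\PP_x(Z_\infty\le a)=\PP_x(\rho=\infty)=0$.
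\end{proof}

\begin{example}\label{ex-chain}
Theorem \ref{thm-csi} does not extend to all symmetric Markov generators. On $\{0,\dots,N\}$ let
\[
Gf(i)=\sum_j2^{-|i-j|}f(j)\,m(j),\qquad m(0)=1,\quad m(j)=4^{-N}\ \ (j\ge1).
\]
This is the Green operator of a killed nearest-neighbour chain which is reversible with respect to $m$. In particular, it satisfies the maximum and domination principles with $\mathfrak b=1$. By the Cauchy--Schwarz inequality, the $L^2(m)$-capacity of $\{i\}$ is at least
\[
\Big(\sum_j4^{-|i-j|}m(j)\Big)^{-1}\ge\frac{4^i}3 .
\]
The function $f=1_{\{0\}}$ has norm $1$, and $Gf(i)=2^{-i}$. So the left-hand side of \eqref{csi}, with $s=1$ and $p=2$, is at least $(N+1)/4$.
\end{example}

\section{Truncation of potentials and removable sets}\label{sec-trunc}

\begin{lemma}\label{lem-hed}
Let $c>0$, $r>1$ and $0\le f\in C_c^2(\R^n)$. Then $I(Gf)\le C(r)\,M_rf$.
\end{lemma}

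\begin{proof}
Since $c>0$, the integral $u=Gf=\int_0^\infty P_tf\,dt$ converges in $\mathcal A$. Fix $x$, and put $\lambda=u(x)$, $m=M_rf(x)$. If $\lambda=0$, then $P_tf(x)=P_tf^r(x)=0$ for all $t$, and $I(u)(x)=0$ by \eqref{subadd} and \eqref{ent1}.

Let $\lambda>0$, so that $m>0$. In the spirit of \cite{He}, we split the integral at $T=\lambda/m$. Put $\gamma(t)=\frac m2(T/t)^{1/2}$, so that $\int_0^T\gamma\,dt=\lambda$. For $z\ge0$ we have $\sqrt{z+\lambda}+\sqrt{2\lambda}\le\sqrt6\,(\sqrt z+\sqrt\lambda)$, and hence
\[
(\sqrt z-\sqrt\lambda)^2\le6\big(\sqrt{z+\lambda}-\sqrt{2\lambda}\big)^2 .
\]
Using this and \eqref{subadd}, we obtain, at the point $x$,
\[
I(u)\le6\,I(u+\lambda)\le6\int_0^TI\big(P_tf+\gamma(t)\big)\,dt+6\int_T^\infty I(P_tf)\,dt .
\]
By \eqref{ent2} and \eqref{weight}, the first integral is at most
\[
\frac{(m/2)^{1-r}}{r-1}\int_0^T\Big(\frac tT\Big)^{\frac{r-1}2}P_tf^r(x)\,\frac{dt}t\le\frac{2^r\,m}{(r-1)^2}.
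\]
In the second integral we use \eqref{ent1} with $\Lambda=t/T$, and then \eqref{weight} with $\varphi(t)=T/\max(t,T)^2$. This gives the bound
\[
r'\int_T^\infty\Big[\frac{\log(t/T)}t\,P_tf(x)+\frac T{t^2}\,(P_tf^r(x))^{1/r}\Big]dt\le r'\Big(\frac\lambda T+2m\Big)=3r'm .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-trunc}]
We have $LGf=-f$, and $f\le M_rf$ by continuity. Lemmas \ref{lem-chain} and \ref{lem-hed} give $|L\Phi(Gf)|\le f+18\,I(Gf)\le C M_rf$. The $L^p$ bound follows from \eqref{hds}.
\end{proof}

From now on $q>1$ and $p=q'$. We denote by $\widehat G$ the Green operator of $L^*-1$, which defines $\cp$. By \eqref{levy} and Taylor's formula, $L^*$ maps $C_c^2$ into $L^1\cap L^\infty$. Thus $Lu$ is a well-defined distribution for $u\in L^q$. By mollification, test functions of class $C_c^2$ may be used.

\begin{lemma}\label{lem-cut}
Let $K$ be compact, with $\cp(K)=0$. Then there are functions $\eta_j\in C_c^2$ such that $0\le\eta_j\le1$, $\eta_j=1$ near $K$, $\|\eta_j\|_p\to0$, and
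\[
\|L^*(\zeta\eta_j)\|_p\to0\quad\text{for every }\zeta\in C_c^2 .
\]
\end{lemma}

\begin{proof}
There are lower semicontinuous functions of arbitrarily small $L^p$ norm whose $\widehat G$-potentials are at least $2$ on $K$. Approximating them from below and using the compactness of $K$, we find $0\le f_j\in C_c^2$ with $\widehat Gf_j>1$ on $K$ and $\|f_j\|_p\to0$.

Put $\eta_j=\Phi_0(\widehat Gf_j)$. Since $\widehat Gf_j$ vanishes at infinity, $\eta_j$ has compact support. Also $\|\eta_j\|_p\le\frac65\|\widehat Gf_j\|_p\le\frac65\|f_j\|_p\to0$. Apply Theorem \ref{thm-trunc} to $L^*-1$, with multiples of $\Phi_0$ and of $\Phi_0^2$. It shows that $L^*\eta_j\to0$ and $L^*(\eta_j^2)\to0$ in $L^p$.

The bilinear form $\Theta(v,w)=L^*(vw)-vL^*w-wL^*v$ is non-negative definite at each point, by \eqref{chain}. We have just shown that $\Theta(\eta_j,\eta_j)\to0$ in $L^p$. Since $\Theta(\zeta,\zeta)\in L^p$, the assertion follows from
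\[
|L^*(\zeta\eta_j)|\le|\zeta L^*\eta_j|+|\eta_jL^*\zeta|+\Theta(\zeta,\zeta)^{1/2}\,\Theta(\eta_j,\eta_j)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-abs} $(i)$]
Let $\cp(K)=0$ and $\zeta\in C_c^2(U)$. Then $\zeta(1-\eta_j)\in C^2_c(U\setminus K)$, so that
\[
\int u\,L^*\zeta\,dx-\int u\,L^*(\zeta\eta_j)\,dx=\int F\zeta(1-\eta_j)\,dx .
\]
Letting $j\to\infty$, we obtain $Lu=F$ in $U$.

Conversely, let $0<a<\cp(K)$. In $C(K)$, the convex set
\[
\{\widehat Gf|_K\colon\ 0\le f\in C_c,\ \|f\|_p^p\le a\}
\]
does not meet the open convex set $\{\phi\colon\min_K\phi>1\}$. A separating functional is bounded below on the latter set, and is therefore positive. So there is a probability measure $\mu$ on $K$ with $\int\widehat Gf\,d\mu\le a^{-1/p}\|f\|_p$ for all $0\le f\in C_c$. This means that $u=(1-L)^{-1}\mu\in L^q$. Since $Lu=u-\mu$, the equation $Lu=u$ holds in $\R^n\setminus K$ but not in $\R^n$.
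\end{proof}

\section{Equations with absorption and measure data}\label{sec-abs}

Let $g(z)=|z|^{q-1}z$, and let $L$ and $\Omega$ be as in Theorem \ref{thm-abs} $(ii)$. Let $X^*$ be the process generated by $L^*$, and let $\tau_\Omega$ be its exit time from $\Omega$. Define a semigroup on finite measures in $\Omega$ by
\[
\int\phi\,d(S_t\mu)=\int\E_x\big[\phi(X_t^*);\,t<\tau_\Omega\big]\,\mu(dx),
\]
and set $G_\Omega=\int_0^\infty S_t\,dt$ and $R_\ell=\int_0^\infty e^{-\ell t}S_t\,dt$.

The operators $S_t$ are positive, and they are contractions in total variation. Since $S_tf\le P_tf$ for $f\ge0$, they act as contractions on $L^1(\Omega)$ and on $L^\infty(\Omega)$. They are strongly continuous on $L^1(\Omega)$, because $\|P_tf-S_tf\|_1\le\int|f(x)|\,\PP_x(\tau_\Omega\le t)\,dx\to0$ as $t\to0$.

Moreover, $\sup_x\PP_x(\tau_\Omega>t_0)<1$ for some $t_0$. This is clear if $c>0$. If $c=0$, it holds because a non-constant L\'evy process moves farther than $\operatorname{diam}\Omega$ with positive probability. Hence the norm of $S_t$ decays exponentially on measures and, by interpolation, on $L^q$. So $G_\Omega$ is bounded on measures, on $L^1$ and on $L^q$.

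Let $F\in L^1(\Omega)$ and $w=G_\Omega F$. Then
\[
|w|-S_t|w|\le(w-S_tw)\sgn w=\sgn w\int_0^tS_\tau F\,d\tau .
\]
We divide by $t$, then either integrate over $\Omega$ or apply $G_\Omega$, and let $t\to0$. This gives Kato's inequalities
\begin{equation}\label{kato}
\int_\Omega F\sgn w\,dx\ge0,\qquad|w|\le G_\Omega(F\sgn w).
\end{equation}
Let $u_1,u_2$ be solutions of \eqref{abs} with data $\mu_1,\mu_2$, where $\mu_1-\mu_2\in L^1(\Omega)$. Applying \eqref{kato} to $w=u_1-u_2$, we obtain $|u_1-u_2|\le G_\Omega|\mu_1-\mu_2|$ and
\begin{equation}\label{contr}
\|u_1-u_2\|_1+\|g(u_1)-g(u_2)\|_1\le C\,\|\mu_1-\mu_2\| ,
\end{equation}
where $C=C(L,\Omega)$. In particular, solutions are unique.

The first step of the following proof is due to Brezis and Strauss \cite{BS}. In the second step no compactness of $G_\Omega$ is available, and we use \eqref{kato} instead.

\begin{lemma}\label{lem-exist}
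If $\mu$ is a finite measure with $G_\Omega|\mu|\in L^q(\Omega)$, then \eqref{abs} has a solution. Estimate \eqref{contr} holds for any two such measures.
\end{lemma}

\begin{proof}
We first solve \eqref{abs} with non-zero data $f\in L^1\cap L^\infty$. Put $a=\|f\|_\infty^{1/q}$ and $\ell=qa^{q-1}$. On $[-a,a]$ the function $\ell z-g(z)$ is non-decreasing and $\ell$-Lipschitz. The norm of $\ell R_\ell$ is at most $1$ on $L^\infty$, and less than $1$ on $L^1$. Therefore $u\mapsto R_\ell(f+\ell u-g(u))$ is a strict contraction of $\{u\in L^1\colon|u|\le a\}$ into itself. By the resolvent identity, its fixed point is a solution. By \eqref{contr}, a solution exists for all $f\in L^1$.

Now let $H=G_\Omega|\mu|\in L^q$ and $h=G_\Omega\mu$. The measures $\mu_t=\frac1t\int_0^tS_\tau\mu\,d\tau$ belong to $L^1$, since $|\mu_t|\le H/t$. Let $u_t$ be the corresponding solutions, and let $h_t=G_\Omega\mu_t=\frac1t\int_0^tS_\tau h\,d\tau$. Both $|u_t|$ and $|h_t|$ are at most $G_\Omega|\mu_t|\le H$. As $t\to0$, we have $h_t\to h$ in $L^1$, and hence in $L^q$.

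Put $w_t=h_t-u_t=G_\Omega g(u_t)$, and write
\[
g(u_t)-g(u_\tau)=\big[g(h_t-w_t)-g(h_\tau-w_t)\big]+\big[g(h_\tau-w_t)-g(h_\tau-w_\tau)\big].
\]
The product of the second bracket with $\sgn(w_t-w_\tau)$ is non-positive. By \eqref{kato},
\[
|w_t-w_\tau|\le G_\Omega\big[q\,(3H)^{q-1}|h_t-h_\tau|\big].
\]
By H\"older's inequality, $w_t$ converges in $L^1$ as $t\to0$. So $u_t$ converges in $L^1$, and also in $L^q$ because $|u_t|\le H$. The limit solves \eqref{abs}. The map $\mu\mapsto\mu_t$ is linear and does not increase total variation, so \eqref{contr} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-abs} $(ii)$]
We follow the scheme of \cite{BP}. Let $u$ be a solution, and let $\xi\in C_c^2(\Omega)$. By Dynkin's formula, $\xi(x)=-\E_x\int_0^{\tau_\Omega}L^*\xi(X_t^*)\,dt$ in $\Omega$. Integrating the equation against $-L^*\xi$, we obtain
\[
\int_\Omega\xi\,d\mu=\int_\Omega g(u)\,\xi\,dx-\int_\Omega u\,L^*\xi\,dx .
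\]
Let $K\subset\Omega$ be compact, with $\cp(K)=0$. Let $\zeta\in C_c^2(\Omega)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $K$. With $\xi=\zeta\eta_j$, Lemma \ref{lem-cut} gives $\int\zeta\eta_j\,d\mu\to0$. Hence $|\mu(K)|\le|\mu|(\operatorname{supp}\zeta\setminus K)$. Shrinking the support of $\zeta$, we conclude that $\mu(K)=0$. By inner regularity, $\mu$ vanishes on all Borel sets of capacity zero.

Conversely, suppose that $\mu$, and hence $|\mu|$, vanishes on such sets. We approximate $\mu$ by measures to which Lemma \ref{lem-exist} applies (cf.~\cite{FP}). For $j\ge1$, take a maximal family of disjoint Borel sets $E\subset\Omega$ with $|\mu|(E)>2^j\cp(E)$. This family is countable, and its union $N_j$ satisfies $\cp(N_j)\le2^{-j}\|\mu\|$.

Let $\mu_j$ be the restriction of $\mu$ to $\Omega\setminus\bigcup_{i\ge j}N_i$. Since $\limsup N_j$ has capacity zero, $\|\mu-\mu_j\|\to0$. By maximality, $|\mu_j|(E)\le2^j\cp(E)$ for all Borel $E$. Theorem \ref{thm-trace} $(i)$ shows that $\widehat G$ is bounded from $L^p$ to $L^p(|\mu_j|)\subset L^1(|\mu_j|)$. Thus, for $\phi\ge0$,
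\[
\int\phi\,d(R_1|\mu_j|)\le\int\widehat G\phi\,d|\mu_j|\le C_j\|\phi\|_p .
\]
It follows that $R_1|\mu_j|\in L^q$, and so $G_\Omega|\mu_j|=R_1|\mu_j|+G_\Omega R_1|\mu_j|\in L^q$.

By Lemma \ref{lem-exist} there are solutions $u_j$ with data $\mu_j$. By \eqref{contr}, both $u_j$ and $g(u_j)$ converge in $L^1$. The limit of $u_j$ solves \eqref{abs}.
\end{proof}

\begin{thebibliography}{HMS}

\bibitem[A]{A} D. R. Adams, \emph{On the existence of capacitary strong type estimates in $\R^n$}, Ark. Mat. \textbf{14} (1976), 125--140.

\bibitem[AH]{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem[BGL]{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem[BP]{BP} P. Baras and M. Pierre, \emph{Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires}, Ann. Inst. Fourier \textbf{34} (1984), 185--206.

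\bibitem[B]{B} A. Ben Amor, \emph{On the equivalence between trace and capacitary inequalities for the abstract contractive space of Bessel potentials}, Osaka J. Math. \textbf{42} (2005), 11--26.

\bibitem[BS]{BS} H. Brezis and W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan \textbf{25} (1973), 565--590.

\bibitem[C]{C} D. Chafa\"{\i}, \emph{Entropies, convexity, and functional inequalities}, J. Math. Kyoto Univ. \textbf{44} (2004), 325--363.

\bibitem[CV]{CV} H. Chen and L. V\'eron, \emph{Semilinear fractional elliptic equations involving measures}, J. Differential Equations \textbf{257} (2014), 1457--1486.

\bibitem[D]{D} B. E. J. Dahlberg, \emph{Regularity properties of Riesz potentials}, Indiana Univ. Math. J. \textbf{28} (1979), 257--268.

\bibitem[DS]{DS} N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part I}, Interscience, 1958.

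\bibitem[DK]{DK} K. Dunst and T. Klimsiak, \emph{Isolated singularities and measure data problems for semilinear equations driven by stable L\'evy operators}, arXiv:2607.27954.

\bibitem[FJS]{FJS} W. Farkas, N. Jacob and R. L. Schilling, \emph{Function spaces related to continuous negative definite functions: $\psi$-Bessel potential spaces}, Dissertationes Math. \textbf{393} (2001).

\bibitem[FP]{FP} D. Feyel and A. de La Pradelle, \emph{Topologies fines et compactifications associ\'ees \`a certains espaces de Dirichlet}, Ann. Inst. Fourier \textbf{27} (1977), 121--146.

\bibitem[FU]{FU} M. Fukushima and T. Uemura, \emph{Capacitary bounds of measures and ultracontractivity of time changed processes}, J. Math. Pures Appl. \textbf{82} (2003), 553--572.

\bibitem[GV]{GV} A. Grigor'yan and I. Verbitsky, \emph{Pointwise estimates of solutions to nonlinear equations for nonlocal operators}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{20} (2020), 721--750.

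\bibitem[Ha]{Ha} K. Hansson, \emph{Imbedding theorems of Sobolev type in potential theory}, Math. Scand. \textbf{45} (1979), 77--102.

\bibitem[He]{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem[HK]{HK} M. Hinz and S. Kang, \emph{Capacities, removable sets and $L^p$-uniqueness on Wiener spaces}, Potential Anal. \textbf{54} (2021), 503--533.

\bibitem[HMS]{HMS} M. Hinz, J. Masamune and K. Suzuki, \emph{Removable sets and $L^p$-uniqueness on manifolds and metric measure spaces}, arXiv:2204.01378.

\bibitem[KV]{KV} N. J. Kalton and I. E. Verbitsky, \emph{Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. \textbf{351} (1999), 3441--3497.

\bibitem[K]{K} T. Klimsiak, \emph{Reduced measures for semilinear elliptic equations involving Dirichlet operators}, Calc. Var. Partial Differential Equations \textbf{55} (2016); arXiv:1612.07280.

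\bibitem[M]{M} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.

\bibitem[MN]{MN} V. Maz'ya and Yu. Netrusov, \emph{Some counterexamples for the theory of Sobolev spaces on bad domains}, Potential Anal. \textbf{4} (1995), 47--65.

\bibitem[S]{S} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge Univ. Press, 1999.

\bibitem[SV]{SV} A. Seesanea and I. E. Verbitsky, \emph{Finite energy solutions to inhomogeneous nonlinear elliptic equations with sub-natural growth terms}, Adv. Calc. Var. \textbf{13} (2020), 53--74.

\bibitem[W]{W} L. Wu, \emph{A new modified logarithmic Sobolev inequality for Poisson point processes and several applications}, Probab. Theory Related Fields \textbf{118} (2000), 427--438.

\bibitem[Y]{Y} K. Yosida, \emph{Functional Analysis}, 6th ed., Springer, 1980.

\end{thebibliography}

\end{document}
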